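\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TropicalMRC}{Tropical Maximal Rank Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title[Tropical maximal rank for cubics]{A short proof of the Jensen--Payne theorem on tropical maximal rank for cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of the theorem of Jensen and Payne that the tropical maximal rank conjecture for $m=3$ holds when $s \geq r^2/4$, and when $\rho = 0$ and $r \geq s+1$. Both cases follow from one numerical criterion for tropical independence, which we prove by applying an elementary lemma of Monge type three times.
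\end{abstract}

\maketitle

\section{Introduction}

For a general curve $X \subset \PP^r$ of genus $g$ and degree $d$, with $r \geq 3$, the maximal rank conjecture says that each multiplication map
\[
\mu_m \colon \Sym^m H^0(X, \mathcal{O}_X(1)) \rightarrow H^0(X, \mathcal{O}_X(m))
\]
is injective or surjective. It is now a theorem of Larson \cite{Larson}. Jensen and Payne proposed a combinatorial strengthening \cite{JP16, JP17}, in which a basis of sections is replaced by piecewise linear functions $\psi_0, \ldots, \psi_r$ on a graph, and the monomial indexed by a multiset $I$ is replaced by $\psi_I = \sum_{i \in I} \psi_i$. The terminology is reviewed in Sections~\ref{Sec:Chain} and~\ref{Sec:Monge}.

\begin{TropicalMRC}
Let $g,r,d,m$ be positive integers satisfying $r \geq 3$, $d < g+r$, and $g \geq (r+1)(g-d+r)$. A chain of $g$ loops with generic edge lengths carries a vertex avoiding divisor class of degree $d$ and rank $r$ for which some
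\[
\min \left\{ \binom{r+m}{m}, \ md-g+1 \right\}
\]
of the functions $\psi_I$ with $\vert I \vert = m$ are tropically independent.
\end{TropicalMRC}

\noindent Each case implies the corresponding algebraic statement \cite[Proposition~4.7]{JP16}. The converse is not automatic, because linearly independent functions may have dependent tropicalizations.

Put $s = g-d+r \geq 1$ and $\rho = g-(r+1)s \geq 0$, so that
\[
g = (r+1)s+\rho \quad \mbox{and} \quad d = r(s+1)+\rho .
\]
Our purpose is to give a simpler proof of the following result, which is \cite[Theorem~1.3]{JP17}. We use the same genericity condition as that paper, recalled in Definition~\ref{Def:Admissible}.

\begin{theorem} \label{thm:main}
On every chain of loops with admissible edge lengths, the tropical maximal rank conjecture is true for $m=3$ if
\begin{enumerate}
\item $s \geq \lfloor r^2/4 \rfloor$, or
\item $\rho = 0$ and $r \geq s+1$.
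\end{enumerate}
\end{theorem}

\noindent In \cite{JP17} the first bound is stated as $s \geq r^2/4$. Rounding it down takes no extra work.

We deduce both parts from a single criterion, for the divisor described in Section~\ref{Sec:Chain}. Write a multiset of size three as a \emph{triple} $I = (i,j,k)$ with $0 \leq i \leq j \leq k \leq r$. We call $j$ its \emph{middle} and $\wt (I) = i+j+k$ its \emph{weight}.

\begin{theorem} \label{thm:criterion}
Let $\cS$ be a set of triples that contains $(\alpha,\alpha,\alpha)$ for $0 \leq \alpha \leq r$ and has the following properties.
\begin{enumerate}
\item[(a)] If $I, J \in \cS$ and $I$ has smaller middle than $J$, then $\wt(I) < \wt(J)+s$.
\item[(b)] For each $\alpha$, there are at most $s$ triples $(i,\alpha,k) \in \cS$ with $i < \alpha < k$. If there are any, their sums $i+k$ form an interval of integers containing $2\alpha$.
\end{enumerate}
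Then the functions $\psi_I$, for $I \in \cS$, are tropically independent.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. It assumes a tropical dependence and bounds its slopes inductively along the graph, with a separate argument for each part. It relies on the theory of permissible functions, on lower bounds for the degree of the associated divisor on each loop, on a variant of \cite[Proposition~7.6]{JP16} from the proof for quadrics, and on a further induction on $r$. We need none of these. The only results that we import are the existence and description of vertex avoiding divisors.

Several ingredients do come from \cite[\S 6]{JP17}: the choice of divisor, the division of the graph into blocks, and the study of the triples with middle $\alpha$ on the $\alpha$th block, where they are reduced to quadrics and sorted by slope. The idea of proving independence by assigning functions to loops and bridges appears, for quadrics, in \cite{JP18, FJP}. Liu, Osserman, Teixidor i Bigas, and Zhang \cite{LOTZ} have a related method for limit linear series, which gives the algebraic statement for several families of cubics. Our main tool, Lemma~\ref{Lem:Monge}, is a variant of the classical fact that the diagonal solves the assignment problem for a Monge matrix; see \cite{BKR}. What is new here is Theorem~\ref{thm:criterion} and its derivation from that lemma.

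In Section~\ref{Sec:Chain} we compute the functions $\psi_i$ on a block. In Section~\ref{Sec:Monge} we prove Lemma~\ref{Lem:Monge} and apply it to functions with equal slopes. We apply it to a whole block in Section~\ref{Sec:Block}, and to the whole graph in Section~\ref{Sec:Proofs}.

\section{Functions on the chain of loops}
\label{Sec:Chain}

The chain of loops $\Gamma$ has vertices $w_0, v_1, w_1, \ldots, v_g, w_g, v_{g+1}$, from left to right. Its $t$th loop consists of a top edge of length $\ell_t$ and a bottom edge of length $m_t$, each joining $v_t$ to $w_t$. For $0 \leq t \leq g$, a bridge $\beta_t$ of length $n_t$ joins $w_t$ to $v_{t+1}$. For $0 \leq \alpha \leq r$, the loops $\alpha s+1, \ldots, (\alpha+1)s$ and the bridges between them form the $\alpha$th \emph{block}.

\begin{definition}[{\cite[Definition~2.1]{JP17}}] \label{Def:Admissible}
The edge lengths are \emph{admissible} if the $m_t$ satisfy no nontrivial linear relation with integer coefficients in $[-g-1,g+1]$, and
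\begin{gather}
4g m_t < \ell_t \ll \min \{ n_{t-1}, n_t \} \qquad (1 \leq t \leq g), \label{eq:loops} \\
\sum_{t=\alpha s+1}^{(\alpha+1)s} \ell_t + \sum_{t=\alpha s+1}^{(\alpha+1)s-1} n_t \ll \min \{ n_{\alpha s}, n_{(\alpha+1)s} \} \qquad (0 \leq \alpha \leq r). \label{eq:blocks}
\end{gather}
\end{definition}

\noindent Here $\ll$ means smaller by a sufficiently large factor. Any factors exceeding $4$ in \eqref{eq:loops} and $36g$ in \eqref{eq:blocks} will do. We use the condition on linear relations only to know that the $m_t$ are distinct.

Slopes are measured from left to right, and the coefficient of a point in $\ddiv f$ is the sum of the incoming slopes of $f$ there. Thus the slope of $f$ at a general point of a bridge is minus the degree of the part of $\ddiv f$ to the left of that point.

We recall the following from \cite{CDPR} and \cite[Definition~2.3 and Proposition~2.4]{CJP}, in the notation of \cite[\S 4]{JP16}. A tableau with $s$ rows, columns numbered $0, \ldots, r$, and distinct entries from $\{1, \ldots, g\}$ increasing along rows and columns determines a $\rho$-dimensional torus of divisor classes of degree $d$. A general class $[D]$ in this torus has rank $r$ and is vertex avoiding. For each $0 \leq i \leq r$, it has a unique representative $D_i$ such that $D_i - i w_0 - (r-i) v_{g+1}$ is effective, and this effective divisor consists of one point on each loop whose number is not in column $i$. The function $\psi_i$ is defined, up to an additive constant, by $D + \ddiv \psi_i = D_i$.

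We always take the tableau whose column $\alpha$ contains $\alpha s+1, \ldots, (\alpha+1)s$. So $D_\alpha$ misses exactly the loops of the $\alpha$th block. The last $\rho$ loops will play no role.

\medskip

From here to the end of Section~\ref{Sec:Block}, we fix $\alpha$. We renumber so that the loops of the $\alpha$th block are $1, \ldots, s$ and the bridges touching them are $\beta_0, \ldots, \beta_s$. Let $\Gamma_\alpha$ be the block together with the adjacent closed segments of length $2\ell_1$ in $\beta_0$ and $2\ell_s$ in $\beta_s$. Let $y_t$ be the midpoint of the top edge of the $t$th loop, and set
\[
\varphi_j = \psi_j - \psi_\alpha .
\]
In particular, $\varphi_\alpha = 0$.

\begin{lemma} \label{Lem:Shape}
For $i < \alpha$ and $k > \alpha$, the slopes of $\varphi_i$ and $\varphi_k$ on $\beta_t$ are $\alpha-i+s-t$ and $\alpha-k-t$, respectively. On the $t$th loop,
\begin{align*}
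\varphi_i(y_t) &= \varphi_i(w_t) = \varphi_i(v_t) + (\alpha-i+s-t)\, m_t, \\
\varphi_k(y_t) &= \varphi_k(v_t) = \varphi_k(w_t) + (k-\alpha+t-1)\, m_t .
\end{align*}
All slopes of these functions on $\Gamma_\alpha$ have absolute value at most $g$.
\end{lemma}

\begin{proof}
The slopes on the bridges are read off from $\ddiv \varphi_j = D_j - D_\alpha$, and their absolute values are at most $r+s \leq g$. Fix $j \neq \alpha$, and let $a$ and $a-1$ be the slopes of $\varphi_j$ on $\beta_{t-1}$ and $\beta_t$. On the loop between these bridges, $\ddiv \varphi_j$ is a single point. Since distinct points of a circle are not linearly equivalent, these properties determine $\varphi_j$ on the loop up to a constant. It is therefore enough to exhibit a function that has them.

If $j<\alpha$, then $a \geq 2$. Take slope $a-1$ on the bottom edge, slope $1$ on the initial segment of length $(a-1)m_t$ of the top edge, and slope $0$ on the rest. If $j > \alpha$, then $a \leq -1$. Take slope $a$ on the bottom edge, slope $-1$ on the final segment of length $\vert a \vert m_t$ of the top edge, and slope $0$ on the rest. By \eqref{eq:loops}, neither segment reaches $y_t$, and the formulas follow.
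\end{proof}

A \emph{test point} is either one of $y_1, \ldots, y_s$, or a point of $\Gamma_\alpha$ on a bridge whose distance from the $t$th loop exceeds $\ell_t$ for all $1 \leq t \leq s$. Each of $\beta_0, \ldots, \beta_s$ contains an interval of test points. We order the test points from left to right.

\begin{lemma} \label{Lem:Increase}
Let $F$ be a difference of two functions of the form $\varphi_a + \varphi_b$, and let $x < x'$ be test points. If $F$ has positive slope on every bridge met on the way from $x$ to $x'$, then $F(x) < F(x')$.
\end{lemma}

\begin{proof}
If the path from $x$ to $x'$ meets the $t$th loop, then $F$ loses at most $4g m_t < \ell_t$ there, by Lemma~\ref{Lem:Shape}. The path then also contains a bridge segment of length $\ell_t$ adjacent to this loop, on which $F$ gains at least $\ell_t$. These segments are disjoint, by \eqref{eq:loops}, and $F$ increases on the remainder of the path.
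\end{proof}

\section{Unique minima}
\label{Sec:Monge}

\begin{definition}
A finite nonempty family of piecewise linear functions on $\Gamma$ is \emph{independent on} a subset $X \subset \Gamma$ if, whatever constants are added to its members, there is a point of $X$ at which exactly one of them attains the minimum. Independence on $\Gamma$ is \emph{tropical independence}, as introduced in \cite{JP14}.
\end{definition}

Independence on $X$ is unchanged by adding the same function to all members. It also passes to nonempty subfamilies, as one sees by adding very large constants to the omitted members.

\begin{lemma} \label{Lem:Monge}
Let $\cA = \cA_1 \sqcup \cdots \sqcup \cA_n$ be a finite family of functions, and let $x_1, \ldots, x_n$ be points. Suppose that
\begin{enumerate}
\item[(i)] for each $b$, the minimum of $\cA_b$ at $x_b$ is attained exactly once, and
\item[(ii)] $(f-h)(x_b) < (f-h)(x_{b+1})$ whenever $f \in \cA_a$, $h \in \cA_c$, and $a \leq b < c$.
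\end{enumerate}
Then the minimum of $\cA$ is attained exactly once at some $x_b$.
\end{lemma}

\begin{proof}
If not, then by (i) we can choose, for each $b$, a function outside $\cA_b$ that attains the minimum of $\cA$ at $x_b$. It lies in a later part than $\cA_b$ when $b=1$, and in an earlier part when $b=n$. So, for some $b$, the function $h$ chosen at $x_b$ lies in a part after $\cA_b$, while the function $f$ chosen at $x_{b+1}$ lies in a part before $\cA_{b+1}$. Then $(f-h)(x_b) \geq 0 \geq (f-h)(x_{b+1})$, contrary to (ii).
\end{proof}

Note that (ii) is not affected by adding constants to the functions. Our first application separates functions that have the same slope on every bridge of the block.

\begin{lemma} \label{Lem:Class}
Any $n$ of the functions $\varphi_i + \varphi_k$ with $i < \alpha < k$ and a fixed value of $i+k$ are independent on any set consisting of one point of $\Gamma_\alpha$ on a bridge and $n-1$ of the points $y_t$.
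\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Shape}, these functions have the same slope on each bridge and change by the same amount from $v_t$ to $w_t$. Normalize them to agree on the bridges of $\Gamma_\alpha$. By the same lemma, after subtracting a common function, the value of $\varphi_i+\varphi_k$ at each given point $x$ is $-i \, m(x)$, where $m(y_t) = m_t$, and $m(x) = 0$ if $x$ is on a bridge. The $n$ numbers $m(x)$ are distinct. Order the points by increasing $m(x)$ and the functions by increasing $i$, and apply Lemma~\ref{Lem:Monge} with one function in each part.
\end{proof}

\section{Independence on a block}
\label{Sec:Block}

\begin{proposition} \label{Prop:Block}
Let $P$ be a set of at most $s$ pairs $(i,k)$ with $0 \leq i < \alpha < k \leq r$. If $P$ is nonempty, assume that the sums $i+k$ form an interval of integers containing $2\alpha$. Then the functions
\[
\varphi_0, \ldots, \varphi_r \quad \mbox{and} \quad \varphi_i + \varphi_k, \mbox{ for } (i,k) \in P,
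\]
are independent on $\Gamma_\alpha$.
\end{proposition}

The idea is to sort the nonconstant functions by slope, and to give each slope the loops that Lemma~\ref{Lem:Class} requires. This leaves one loop for the constant function $\varphi_\alpha$.

\begin{proof}
Add arbitrary constants to the functions. If $P$ is empty, they have distinct slopes on $\beta_0$, so the minimum is attained once at a general point of $\beta_0 \cap \Gamma_\alpha$.

Otherwise, let the sums $i+k$ run from $2\alpha-p$ to $2\alpha+q$, with $p,q \geq 0$. There are $N = p+q+1 \leq s$ of them. Divide the functions other than $\varphi_\alpha$ into the parts
\begin{align*}
\cC_0 &= \{ \varphi_i \mid i < \alpha \}, \\
\cC_c &= \{ \varphi_i + \varphi_k \mid (i,k) \in P, \ i+k = 2\alpha-p-1+c \} \qquad (1 \leq c \leq N), \\
\cC_{N+1} &= \{ \varphi_k \mid k > \alpha \}.
\end{align*}
On $\beta_t$, the functions in $\cC_0$ have distinct slopes greater than $s-t$, and those in $\cC_{N+1}$ have distinct slopes less than $-t$. For $1 \leq c \leq N$, those in $\cC_c$ have slope
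\begin{equation} \label{eq:slope}
s+p+1-c-2t,
\end{equation}
which lies in $[-t,s-t]$ when $p \leq t \leq s-q$. Hence
\begin{equation} \label{eq:sorted}
f-h \mbox{ has positive slope on } \beta_p, \ldots, \beta_{s-q} \mbox{ if } f \in \cC_a, \ h \in \cC_c, \mbox{ and } a<c.
\end{equation}

\smallskip
\noindent \emph{Step 1: distributing the loops.}
We have $\sum_{c=1}^N (\vert \cC_c \vert - 1) \leq s-N = (s-q-1)-p$, so there are integers
\[
p = t_0 \leq t_1 \leq \cdots \leq t_N = s-q-1 \quad \mbox{with} \quad t_c - t_{c-1} \geq \vert \cC_c \vert - 1 .
\]
The number $e_c = s+p-c-2t_c$ equals $s-p > 0$ for $c=0$, and $q+1-s \leq 0$ for $c = N$. Choose $\kappa$ with $e_{\kappa-1} > 0 \geq e_\kappa$. Keeping the numbers $e_c$ as they are, increase each of $t_\kappa, \ldots, t_N$ by one, and assign to $\cC_c$ the loops $t_{c-1}+1, \ldots, t_c$.

For $1 \leq c \leq N$, the part $\cC_c$ now has at least $\vert \cC_c \vert - 1$ loops, and $\cC_\kappa$ has at least $\vert \cC_\kappa \vert$. By \eqref{eq:slope}, the functions in $\cC_\kappa$ have slope $e_{\kappa-1} > 0$ on the bridge $\beta_{t_{\kappa-1}}$ just before their loops, and slope $e_\kappa - 1 < 0$ on the bridge $\beta_{t_\kappa}$ just after.

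Choose test points $z_0 < z_1 < \cdots < z_{N+1}$, with $z_0$ on $\beta_p$ and $z_c$ on $\beta_{t_{c-1}}$ for $c \geq 1$. Take $z_0$ and $z_{N+1}$ general, so that the minima of $\cC_0$ at $z_0$ and of $\cC_{N+1}$ at $z_{N+1}$ are attained once.

\smallskip
\noindent \emph{Step 2: a point for the constant function.}
List all the points $z_c$ and $y_t$ from left to right, and let $G = \varphi_i+\varphi_k$ be in $\cC_\kappa$. The path between two consecutive points meets just one bridge. By Lemma~\ref{Lem:Increase}, $G$ increases from one point to the next if its slope on this bridge is positive, and decreases if it is negative. The slope \eqref{eq:slope} is strictly decreasing in $t$, so it vanishes on at most one bridge $\beta_t$. If it does, then $t_{\kappa-1} < t < t_\kappa$, so $\beta_t$ contains no $z_c$. Also $\alpha-i+s-t = k-\alpha+t$, and Lemma~\ref{Lem:Shape} gives
\[
G(y_{t+1}) - G(y_t) = (k-\alpha+t-1)(m_{t+1} - m_t).
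\]
The first factor is positive, so this difference is nonzero and its sign does not depend on $G$.

It follows that there is a point $y$ in the list such that \emph{every function in $\cC_\kappa$ strictly increases along the list up to $y$, and strictly decreases after $y$.} This point is one of the $y_t$, on a loop assigned to $\cC_\kappa$.

\smallskip
\noindent \emph{Step 3: applying Lemma~\ref{Lem:Monge}.}
For $1 \leq c \leq N$, Lemma~\ref{Lem:Class} gives a point $x_c$ at which the minimum of $\cC_c$ is attained once, and which is either $z_c$ or a point $y_t \neq y$ on a loop assigned to $\cC_c$. We can avoid $y$ because $\cC_\kappa$ has a spare loop. Put $x_0 = z_0$ and $x_{N+1} = z_{N+1}$. Then $x_0 < \cdots < x_{N+1}$ and $x_{\kappa-1} < y < x_{\kappa+1}$.

Attach each part $\cC_c$ to $x_c$ and the part $\{ \varphi_\alpha \}$ to $y$, and order the parts by the positions of their points. Condition (i) of Lemma~\ref{Lem:Monge} holds by construction. Condition (ii) follows from \eqref{eq:sorted} and Lemma~\ref{Lem:Increase} when neither function is $\varphi_\alpha$. For the remaining pairs, it suffices that functions in $\cC_c$ increase along the chosen points up to $y$ when $c \leq \kappa$, and decrease from $y$ onward when $c \geq \kappa$. This is Step~2 for $c = \kappa$, and follows for the other $c$ by comparison with $\cC_\kappa$, again using \eqref{eq:sorted} and Lemma~\ref{Lem:Increase}. So the minimum of all the functions is attained once at one of the chosen points.
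\end{proof}

\begin{example}
Let $r=s=4$ and $\alpha = 2$, and let $P$ consist of all four pairs. Then $p=q=1$, and the parts $\cC_0, \ldots, \cC_4$ are
\[
\{ \varphi_0, \varphi_1 \}, \quad \{ \varphi_0+\varphi_3 \}, \quad \{ \varphi_0+\varphi_4, \ \varphi_1+\varphi_3 \}, \quad \{ \varphi_1+\varphi_4 \}, \quad \{ \varphi_3, \varphi_4 \}.
\]
The points $x_0,x_1$ lie on $\beta_1$, and $x_3,x_4$ lie on $\beta_3$. The part $\cC_2$ has slopes $2,0,-2$ on $\beta_1,\beta_2,\beta_3$ and is assigned loops $2$ and $3$. The one with the longer bottom edge contains $y$. The other, together with a point of $\beta_1$, separates the two functions in $\cC_2$.
\end{example}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:criterion}}
\label{Sec:Proofs}

We return to the original numbering of the loops and bridges.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Add arbitrary constants to the functions $\psi_I$, for $I \in \cS$, and let $\cA_\alpha$ consist of those with middle $\alpha$. Subtracting $3\psi_\alpha$ turns $\psi_{(i,\alpha,k)}$ into $\varphi_i+\varphi_k$, which is one of $\varphi_0, \ldots, \varphi_r$ if $i$ or $k$ equals $\alpha$. By (b) and Proposition~\ref{Prop:Block}, there is a point $x_\alpha \in \Gamma_\alpha$ at which the minimum of $\cA_\alpha$ is attained once. It remains to check condition (ii) of Lemma~\ref{Lem:Monge} for the parts $\cA_0, \ldots, \cA_r$.

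Suppose that $I \in \cS$ has middle at most $\alpha$ and $J \in \cS$ has middle greater than $\alpha$, and put $F = \psi_I - \psi_J$. Let $\beta = \beta_{(\alpha+1)s}$ be the bridge between blocks $\alpha$ and $\alpha+1$. By Lemma~\ref{Lem:Shape}, up to a term independent of $j$, the slope of $\psi_j$ on $\beta$ is $s-j$ for $j \leq \alpha$ and $-j$ for $j > \alpha$. At least two entries of $I$, and at most one entry of $J$, are less than or equal to $\alpha$. So the slope of $F$ on $\beta$ is at least
\[
(2s - \wt(I)) - (s - \wt(J)) \geq 1,
\]
by (a).

Let $L$ be the larger of the left sides of \eqref{eq:blocks} for $\alpha$ and $\alpha+1$. The points $x_\alpha$ and $x_{\alpha+1}$ are joined to the left and right ends of $\beta$ by paths of length at most $3L$ in $\Gamma_\alpha$ and $\Gamma_{\alpha+1}$, respectively. On these paths the slopes of $F$ are at most $6g$ in absolute value, by Lemma~\ref{Lem:Shape}. Therefore
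\[
F(x_{\alpha+1}) - F(x_\alpha) \geq n_{(\alpha+1)s} - 36gL > 0 . \qedhere
\]
\end{proof}

Theorem~\ref{thm:main} is now a matter of counting. Since independence passes to subfamilies, it suffices to apply Theorem~\ref{thm:criterion} either to all triples or to a set of $3d-g+1$ triples.

\begin{proof}[Proof of part (1) of Theorem~\ref{thm:main}]
Let $\cS$ be the set of all triples. A triple with middle $\alpha$ has weight between $2\alpha$ and $2\alpha+r$. So if $I$ has smaller middle than $J$, then
\[
\wt(I) - \wt(J) \leq r-2 < \lfloor r^2/4 \rfloor \leq s,
\]
which is (a). There are $\alpha(r-\alpha) \leq \lfloor r^2/4 \rfloor \leq s$ pairs with $i < \alpha < k$. When $0 < \alpha < r$, their sums fill the interval $[\alpha+1, \alpha+r-1]$, which contains $2\alpha$. This is (b).
\end{proof}

\begin{proof}[Proof of part (2) of Theorem~\ref{thm:main}]
For $0 \leq \alpha \leq r$, put $a_\alpha = \max \{ 0, \alpha-s-1 \}$, and put
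\[
b_\alpha = a_{\alpha+1}+s+1 = \max \{ s+1, \alpha+1 \} \ \mbox{ for } \alpha < r, \qquad b_r = r.
\]
Since $r \geq s+1$, we have $0 \leq a_\alpha \leq \alpha \leq b_\alpha \leq r$. Let $\cS$ consist of the multisets $\{ \alpha, \alpha, j \}$ with $0 \leq \alpha \leq r$ and $a_\alpha \leq j \leq b_\alpha$, together with the triples
\[
(i,\alpha,\alpha+1) \ \mbox{ for } a_{\alpha+1} \leq i < \alpha, \qquad (\alpha-1,\alpha,k) \ \mbox{ for } \alpha+1 < k \leq b_\alpha,
\]
where $0 < \alpha < r$. For each such $\alpha$, the last display lists $b_\alpha - a_{\alpha+1} - 1 = s$ triples. Their weights are consecutive integers, and $(\alpha-1,\alpha,\alpha+1)$ is among them. This gives (b).

Every triple in $\cS$ with middle $\alpha$ has weight between $2\alpha+a_\alpha$ and $2\alpha+b_\alpha$, and the lower bound increases with $\alpha$. So if $I$ has middle $\alpha$ and $J$ has a larger middle, then
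\[
\wt(I) - \wt(J) \leq (2\alpha+b_\alpha) - (2\alpha+2+a_{\alpha+1}) = s-1,
\]
which gives (a). Finally, using $b_\alpha - a_{\alpha+1} = s+1$ and $b_r - a_0 = r$, we find
\[
\vert \cS \vert = \sum_{\alpha=0}^r (b_\alpha - a_\alpha + 1) + (r-1)s = (2r-1)s + 3r + 1 .
\]
When $\rho = 0$ we have $g = (r+1)s$ and $d = r(s+1)$, so this number is $3d-g+1$.
\end{proof}

\end{document}
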